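\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\I{\mathbf{1}}
\def\P{\mathbf{P}}\def\E{\mathbf{E}}\def\R{\mathbb{R}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\begin{document}

\begin{center}
{\Large\bf Sharp Criteria for the Strong Feller Property\\[3pt]
and Irreducibility of Nonlinear Branching Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give necessary and sufficient conditions for the strong Feller property
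and for irreducibility of continuous-state nonlinear branching processes with
an arbitrary jump measure. The irreducibility criterion needs no additional
hypothesis. The strong Feller criterion covers every irreducible process and
every jump measure that is finite or has infinite variation. In the remaining
case it holds outside an explicit nowhere dense set, and an example shows that
this exception is needed. The proof rests on the fact that a non-constant
branching rate regularizes the process even when the driving L\'evy process has
singular laws. As applications, uniform exponential ergodicity and exponential
convergence to a quasi-stationary distribution are obtained, under boundary
conditions only, for every nonzero jump measure.

\smallskip\noindent\textbf{Keywords:} nonlinear branching processes, strong
Feller property, irreducibility, singular L\'evy measures, quasi-stationary
distributions, uniform ergodicity.
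\end{abstract}

\noindent\textit{MSC (2020) Subject Classification:} 60J80, 60H10, 60J76, 60G51

\section{Introduction}

In a continuous-state branching process the drift, the variance and the jump
rate are all proportional to the size of the population. Interaction between
individuals destroys this proportionality. To allow for it, Li, Yang and Zhou
\cite{LYZ} introduced the \emph{continuous-state nonlinear branching process}
(CSNBP), the nonnegative solution of
\begin{equation}\label{sde}
X_t=X_0+\int_0^tR_0(X_s)\,\d s+\int_0^t\sqrt{R_1(X_s)}\,\d B_s
+\int_0^t\!\int_0^\infty\!\int_0^{R_2(X_{s-})}z\,\tilde N(\d s,\d z,\d u).
\end{equation}
Here $B$ is a Brownian motion and $\tilde N$ is the compensated version of an
independent Poisson random measure $N$ with intensity $\d s\,\pi(\d z)\,\d u$,
where $\int_0^\infty(z\wedge z^2)\,\pi(\d z)<\infty$.

The closest earlier work is that of Li, Zheng and Zhou \cite{LZZ}. They prove
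the strong Feller property on $(0,\infty)$ when $R_1>0$ there, or when $\pi$
dominates a stable L\'evy measure near zero. They prove irreducibility when
$R_1>0$, or when the jumps have infinite variation. For linear coefficients,
the strong Feller property is known under Grey's condition \cite{LM}, and Chen
and Ma \cite{CM} treat it under a smoothness condition on a part of $\pi$.
Results on long-time behaviour in total variation make comparable demands on
the noise: a diffusion part, Grey's condition, a power-type lower bound on the
small jumps, or an overlap between $\pi$ and its translates
\cite{LW,LLWZ,LWZ,CLW,CM,LZZ}. For general processes without negative jumps,
Yamato \cite{Y} proves exponential convergence to the Yaglom limit assuming the
strong Feller property.

A second line of work concerns singular L\'evy noise. A L\'evy process is strong
Feller exactly when its laws are absolutely continuous \cite{H}, and this can
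fail for an infinite L\'evy measure \cite{O}. Nourdin and Simon \cite{NS} showed
that adding a locally strictly monotone drift restores absolute continuity.
Their method is to vary the time of one jump. Kulik \cite{K1,K2} used variations
of jump times to obtain sufficient conditions for convergence in variation and
for ergodicity, including for some equations with non-constant jump rate. See
also \cite{BLM} for integrals of L\'evy processes.

We replace the sufficient conditions of \cite{LZZ} by exact ones, under the same
standing assumptions.

First, we treat the strong Feller property. We borrow the idea of varying a jump
time, and apply it to the pair formed by the time-changed process and its clock.
This yields continuity of the transition probabilities in \emph{time}. Two
copies started close together can be brought to the same position at slightly
different times, and continuity in \emph{space} follows. For example, if $R_2$ is
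strictly increasing, then infinite variation alone gives the strong Feller
property.

Second, we show that there is exactly one class of irreducible CSNBPs besides
the two found in \cite{LZZ}. A single estimate gives downward reachability in
all three.

\textbf{Organization of the paper.} The results are stated in Section~2.
Sections~3 and~4 prove the strong Feller and irreducibility criteria. Section~5
deals with the long-time behaviour.

\section{Assumptions and Main Results}

\subsection{Standing Assumptions}

As in \cite{LZZ}, the functions $R_0,R_1,R_2$ are continuous on $[0,\infty)$ and
locally Lipschitz on $(0,\infty)$, and
\begin{itemize}
\item $R_0(0)\ge0$, $R_1\ge0$ and $R_1(0)=0$;
\item $R_2$ is non-decreasing, $R_2(0)=0$, and $R_2>0$ on $(0,\infty)$;
\item for each initial value, \eqref{sde} has a pathwise unique, non-explosive,
nonnegative strong solution.
\end{itemize}
The transition semigroup is $(P_t)_{t\ge0}$, and
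$\tv{\mu-\nu}=\sup_A|\mu(A)-\nu(A)|$. We write $\tau_y$, $\tau_y^-$, $\tau_y^+$
for the entrance times of $X$ into $\{y\}$, $[0,y]$, $[y,\infty)$, and
$S_A=\inf\{t\ge0:X_t\notin A\}$. Lebesgue measure is denoted by $|\cdot|$, and
``null'' means Borel and Lebesgue null. Intervals named $J$, and their
subintervals, are open and nonempty. Put
\[
m=\int_0^\infty z\,\pi(\d z)\in[0,\infty],\qquad b=R_0-mR_2,
\]
\[
D=\{x>0:R_1(x)=0\},\qquad K=\{x\in D:b(x)=0\}.
\]
If $m<\infty$, then $b$ is the drift of $X$ when its jumps are not compensated.
If $m=\infty$, then $b=-\infty$ on $(0,\infty)$ and $K$ is empty. The boundary
$\partial K$ is taken in $(0,\infty)$. It is closed and nowhere dense.

\subsection{Main results}

For comparison, the noise conditions of \cite{LZZ} are:
\begin{description}
\item[(C1)] $D=\emptyset$.
\item[(C2)] $\pi(\d z)\ge\gamma z^{-1-\alpha}\I_{(0,1]}(z)\,\d z$ for some
$\gamma>0$ and $\alpha\in(0,2)$.
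\item[(C3)] $m=\infty$.
\end{description}
Call $x>0$ \emph{regular} if $\lim_{y\to x}\tv{P_t(y,\cdot)-P_t(x,\cdot)}=0$ for
all $t>0$. The process is \emph{strong Feller on} an open set $O$ if $P_tf$ is
continuous on $O$ for all $t>0$ and all bounded Borel $f$. When $O$ is not
mentioned, $O=(0,\infty)$.

Let $\xi$ be a L\'evy process with L\'evy measure $\pi$ and no Gaussian part. We
take it to be the sum of its jumps if $m<\infty$, and to have mean zero if
$m=\infty$. Recall two classical properties, which depend only on $\pi$:
\begin{description}
\item[(ACT)] The law of $\xi_s$ is absolutely continuous for every $s>0$.
\item[(ACP)] The measure $\int_0^\infty\e^{-s}\P(\xi_s\in\cdot)\,\d s$ is
absolutely continuous.
\end{description}
An interval $J\subset D$ is \emph{flat} if $R_0$ and $R_2$ are constant on $J$.
It is \emph{semi-flat} if $m<\infty$ and $b$ is constant on $J$. Our criterion is:
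\begin{description}
\item[(SF)] If there is a flat interval, then (ACT) holds. If there is a
semi-flat interval, then (ACP) holds.
\end{description}
When there are no such intervals, (SF) asks nothing of $\pi$.

\begin{theorem}[Strong Feller property]\label{sf}
Suppose that $\pi$ is infinite. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] Condition {\rm(SF)} holds;
\item[\rm(b)] every point of $(0,\infty)\setminus\partial K$ is regular;
\item[\rm(c)] $X$ is strong Feller on $(0,\infty)\setminus\partial K$.
\end{enumerate}
If $\partial K$ is at most countable, in particular under {\rm(C3)}, then
$(0,\infty)\setminus\partial K$ may be replaced by $(0,\infty)$. If the absolutely
continuous part of $\pi$ is infinite, then every $x>0$ is regular, whatever $K$ is.
\end{theorem}

For finite $\pi$ the question reduces to one about the diffusion
$\d Y_t=b(Y_t)\,\d t+\sqrt{R_1(Y_t)}\,\d B_t$, killed on leaving $(0,\infty)$.
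Call $x\in K$ \emph{accessible} if $Y$ hits $x$ with positive probability from
some point below $x$, and also from some point above $x$. At an isolated zero of
$R_1$ this is decided by Feller's test.

\begin{theorem}[Finite jump measure]\label{sffin}
Suppose that $\pi$ is finite. Then $X$ is strong Feller if and only if $D$ has
empty interior and every point of $K$ is accessible. In that case every $x>0$ is
regular.
\end{theorem}

As in \cite{LZZ}, $X$ is \emph{irreducible} if $P_t(x,O)>0$ for all $x,t>0$ and
all nonempty open $O\subset(0,\infty)$.

\begin{theorem}[Irreducibility]\label{irr}
The process is irreducible if and only if {\rm(C1)} holds, or {\rm(C3)} holds, or
\begin{equation}\label{third}
0<m<\infty,\qquad |D|=0,\qquad b<0\ \text{on }D.
\end{equation}
\end{theorem}

In each of these cases $K$ is empty, and if $m<\infty$ then $D$ has empty
interior. The three theorems therefore give the following.

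\begin{corollary}
An irreducible CSNBP fails to be strong Feller if and only if it has a flat
interval and {\rm(ACT)} fails.
\end{corollary}

\begin{remark}
Theorems \ref{sf} and \ref{sffin} contain \cite[Theorem 2.1]{LZZ}, which assumes
(C1) or (C2). Theorem \ref{irr} contains \cite[Theorem 2.2]{LZZ}.

One case is left undecided: continuity at the points of $\partial K$ when this set
is uncountable and $\pi$ is infinite with finite absolutely continuous part. The
process is then reducible. Example \ref{cantor} shows that (SF) does not imply
continuity at such points.
\end{remark}

\subsection{Applications: quasi-stationarity and ergodicity}

The next two results need neither the strong Feller property nor irreducibility.
We use the following conditions.
\begin{description}
\item[(H1)] $\pi\ne0$, or (C1) holds.
\item[(H2)] $\inf_{x\ge0}\P_x(\tau_l^-\le t)>0$ for some $l,t>0$.
\end{description}
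Condition (H2) follows from the drift condition of \cite{LZZ}:
\begin{description}
\item[(C4)] $R_0(x)\le-\lambda_1x^{r+1}+\lambda_2$ for some $r,\lambda_1>0$ and
$\lambda_2\ge0$.
\end{description}
Indeed, as in \cite[Section 5.2]{LZZ}, the generator applied to the concave
function $-(1+x)^{-r}$ is at most $rR_0(x)(1+x)^{-r-1}\le-c<0$ on some
$[l,\infty)$. Hence $\sup_x\E_x\tau_l^-\le1/c$.

A quasi-stationary distribution (QSD) is a probability measure $\mu$ on
$(0,\infty)$ such that $\P_\mu(X_t\in\cdot\mid\tau_0>t)=\mu$ for all $t\ge0$.

\begin{theorem}[Quasi-stationary distribution]\label{qsd}
Suppose that $R_0(0)=0$, that {\rm(H1)} and {\rm(H2)} hold, and that
$\P_x(\tau_0<\infty)>0$ for all $x>0$. Then there is a unique QSD $\mu$. Moreover,
there is $\lambda>0$ such that, for every probability measure $\nu$ on
$(0,\infty)$ and some $C(\nu)<\infty$,
\[
\tv{\P_\nu(X_t\in\cdot\mid\tau_0>t)-\mu}\le C(\nu)\e^{-\lambda t},\qquad t\ge0.
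\]
\end{theorem}

\begin{theorem}[Uniform exponential ergodicity]\label{erg}
Suppose that $R_0(0)>0$ and that {\rm(H1)} holds. Then {\rm(H2)} is necessary and
sufficient for the existence of an invariant probability measure $\mu^*$ and
constants $C,\lambda>0$ such that
\[
\sup_{x\ge0}\tv{P_t(x,\cdot)-\mu^*}\le C\e^{-\lambda t},\qquad t\ge0.
\]
\end{theorem}

These results contain \cite[Theorems 2.4 and 2.5]{LZZ}. The boundary condition
(C5) of that paper is replaced by the possibility of extinction, which the
hypotheses there imply. The noise conditions compare as follows.
\begin{center}\small
\begin{tabular}{lll}
\hline
Conclusion & In \cite{LZZ} & Here\\ \hline
Strong Feller property & (C1) or (C2) & Theorems \ref{sf} and \ref{sffin}\\
Irreducibility & (C1) or (C3) & iff (C1), (C3) or \eqref{third}\\
QSD, uniform ergodicity & (C1), or (C2) and (C3) & (C1) or $\pi\ne0$\\ \hline
\end{tabular}
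\end{center}

\begin{example}
Consider pure-jump branching with immigration and competition:
\[
R_1=0,\qquad R_2(x)=x,\qquad R_0(x)=c_0+c_1x-c_2x^p,\qquad c_0,c_2\ge0,\ p>1.
\]
If $c_2=0$ and $c_1=m$, the process is strong Feller if and only if (ACP) holds.
In all other cases it is strong Feller if and only if $\pi$ is infinite. If
$c_0,c_2>0$, it is uniformly exponentially ergodic for every $\pi\neq0$, even for
$\pi=\delta_1$.
\end{example}

\begin{example}
Take a lacunary measure in the manner of \cite{O}:
$\pi=\sum_{n\ge1}a_n^{-1}\delta_{a_n}$ with $a_n=2^{-3^n}$. Then (C3) holds. Choose
$\theta_n$ so that $\theta_na_n$ is the period of the cosine. Then
\[
-\log|\E\e^{\mathrm i\theta_n\xi_1}|=\sum_{k>n}a_k^{-1}(1-\cos\theta_na_k)
\le\theta_n^2\sum_{k>n}a_k\to0,
\]
so (ACT) fails by the Riemann--Lebesgue lemma. Let $R_0=R_1=0$. The process is
strong Feller if $R_2(x)=x$, but not if $R_2(x)=x\wedge1$. It is irreducible in
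both cases.
\end{example}

\section{Strong Feller property}

\subsection{Localization}

We use three facts from \cite{LZZ}.
\begin{description}
\item[(P1)] For $J\subset(0,\infty)$, $\P_y(S_J\le t)\to0$ as $t\downarrow0$,
locally uniformly in $y\in J$ \cite[Lemma 3.1]{LZZ}.
\item[(P2)] Every $x>0$ with $R_1(x)>0$ is regular. This is
\cite[Theorem 3.2]{LZZ} together with \cite[Proposition 3.4]{LZZ}, whose proof uses
the positivity of $R_1$ only near $x$.
\item[(P3)] (Time change, \cite[Lemma 4.5]{LZZ}.) Let $J\Subset(0,\infty)$. Put
$\hat b=b$ if $m<\infty$ and $\hat b=R_0$ if $m=\infty$. Define $\beta=\hat b/R_2$
and $\rho=1/R_2$ on $\bar J$, and extend them continuously to $\R$ by constants. Let
\begin{equation}\label{ZT}
Z_s=x+\xi_s+\int_0^s\beta(Z_r)\,\d r,\qquad T_s=\int_0^s\rho(Z_r)\,\d r.
\end{equation}
Then $X$ can be realized under $\P_x$ so that $X_{T_s}=Z_s$ as long as
$T_s\le S_{J\cap D}$.
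\end{description}
In (P3) the Brownian term has been dropped because it vanishes up to $S_D$. The
functions $\beta$ and $\rho$ are bounded and Lipschitz, and $\inf\rho>0$. So
\eqref{ZT} is solved path by path, and $s\mapsto T_s$ is bi-Lipschitz.

Throughout, $U$ is an independent uniform variable on $(0,1)$. Stopping times may
depend on it.

\begin{lemma}\label{comp}
Let $X^x$, $x\ge0$, be solutions of \eqref{sde} driven by the same noise. If
$x\le y$, then $X^x\le X^y$ a.s. If $x\in J\Subset(0,\infty)$ and $S_J$ is the exit
time of $X^x$, then $\sup_{s\le t\wedge S_J}|X^y_s-X^x_s|\to0$ in probability as
$y\to x$.
\end{lemma}

\begin{proof}
Since $R_2$ is non-decreasing, $X^y-X^x$ has no negative jumps from nonnegative
values. It can therefore change sign only by hitting zero, where it remains by
pathwise uniqueness. For small $\varepsilon$ and large $C$, the process
$\e^{-Cs}|X^y_s-X^x_s|$, stopped at $S_J$ or when $|X^y-X^x|\ge\varepsilon$, is thus
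a nonnegative local supermartingale. Apply the maximal inequality.
\end{proof}

\begin{lemma}\label{prop}
Each of the following implies that $x>0$ is regular.
\begin{enumerate}
\item[\rm(i)] There are stopping times $\sigma_n\to0$ in $\P_x$-probability such that
$X_{\sigma_n}$ is regular on $\{\sigma_n<\infty\}$.
\item[\rm(ii)] $\P_x$-a.s., $X$ visits a fixed open set of regular points at
arbitrarily small times.
\item[\rm(iii)] The absolutely continuous part of $\pi$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{comp}.

(i) With $G_n=\{\sigma_n<t,\ \sigma_n\le S_J\}$, the strong Markov property gives
\[
\tv{P_t(y,\cdot)-P_t(x,\cdot)}\le\P(G_n^c)
+\E\big[\tv{P_{t-\sigma_n}(X^y_{\sigma_n},\cdot)-P_{t-\sigma_n}(X^x_{\sigma_n},\cdot)};G_n\big].
\]
Let $y\to x$, using Lemma \ref{comp}, and then let $n\to\infty$.

(ii) Apply (i) to the entrance times of compact sets that increase to the open set.

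(iii) Choose Borel sets $\Gamma_n$ on which $\pi$ is finite and absolutely
continuous, with $\pi(\Gamma_n)\to\infty$. Let $\sigma_n$ and $\Theta$ be the time and
size of the first atom of $N$ with $z\in\Gamma_n$ and $u\le\frac12\inf_JR_2$. Then
$\Theta$ has a density and is independent of the strict past $\mathcal F_{\sigma_n-}$,
which contains $G_n$. On $G_n$ we have $X^y_{\sigma_n-}\to X^x_{\sigma_n-}$ in
probability, and both processes jump by $\Theta$ when these left limits are close.
Translation is continuous in $L^1$. So on $G_n$ the total variation distance between
the conditional laws of $X^y_{\sigma_n}$ and $X^x_{\sigma_n}$ tends to zero in
probability. Hence
$\limsup_{y\to x}\tv{P_t(y,\cdot)-P_t(x,\cdot)}\le\P(G_n^c)$, which tends to zero.
\end{proof}

\subsection{Hitting points and occupation times}

Suppose that $J\Subset(0,\infty)$ and that $b$ has no zero in $\bar J$. Say that $y'$
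is \emph{downstream} of $y$ if $m=\infty$, or if $m<\infty$ and $y'-y$ has the sign of
$b$ on $J$.

\begin{lemma}\label{hit}
In this situation, the time at which $Z$ started at $y$ hits a downstream point $y'$
tends to zero in probability as $|y'-y|\to0$, uniformly in $y$.
\end{lemma}

\begin{proof}
If $m=\infty$, then $\limsup_{s\downarrow0}\xi_s/s=\infty$ and
$\liminf_{s\downarrow0}\xi_s/s=-\infty$ a.s.\ \cite[Theorem 47.1]{S}. Since $\beta$ is
bounded, for each $s>0$ there are random $r_1<r_2<s$ and $\theta>0$, not depending on
$y$, with $Z_{r_1}>y+\theta$ and $Z_{r_2}<y-\theta$. Having no negative jumps, $Z$ hits
all points in between.

If $m<\infty$ and $b<0$, then $\xi_s/s\to0$ \cite[Theorem 43.20]{S} and $\sup\beta<0$.
The same argument applies to the points just below $y$.

If $b>0$, put $c=\inf\beta>0$. Then $Z$ increases at speed at least $c$ and passes $y'$
by time $(y'-y)/c$. By the compensation formula, it jumps over $y'$ with probability at
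most $c^{-1}\int_0^{y'-y}\pi((v,\infty))\,\d v$. This tends to zero since $m<\infty$.
\end{proof}

\begin{lemma}\label{occ}
\begin{enumerate}
\item[\rm(i)] Let $m=\infty$ and $Y=y+\xi+A$, where $A$ is adapted, $A_0=0$, and $A$ is
Lipschitz with a deterministic constant. For each null set $\Lambda\subset\R$, we have
$\int_0^\infty\I_\Lambda(Y_s)\,\d s=0$ a.s.
\item[\rm(ii)] Let $x\in J\Subset(0,\infty)$, where $b$ has no zero in $\bar J$. Let
$\Gamma\subset J$ be a Borel set with positive measure in every subinterval of $J$.
Then $\P_x$-a.s., $\int_0^s\I_\Gamma(Z_r)\,\d r>0$ for all $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\delta$ so that $\int_{(\delta,\infty)}z\,\pi(\d z)$ exceeds the Lipschitz
constant of $A$ by at least one. Deleting the jumps larger than $\delta$ from $Y$ leaves
\[
Y'_s=y+M_s+\int_0^s\gamma_r\,\d r,\qquad -q_0\le\gamma_r\le-1,
\]
where $M$ is the compensated sum of the other jumps and $q_0$ is a constant.

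We use the factorization of the generator of $M$ through its ladder height process. Let
$H$ be the driftless subordinator with L\'evy measure
$\pi((w,\delta])\I_{(0,\delta)}(w)\,\d w$. For $0\le f\in C_c^\infty(\R)$ and $q>0$, put
\[
G_q(v)=\int_0^\infty\e^{-qt}\,\E f(v+H_t)\,\d t,\qquad F_q(v)=\int_{-\infty}^vG_q(w)\,\d w.
\]
Then $0\le F_q\le\|f\|_1/q$. By Fubini's theorem and the resolvent equation,
\begin{align*}
\int_{(0,\delta]}[F_q(v+z)-F_q(v)-zF_q'(v)]\,\pi(\d z)
&=\int_0^\delta[G_q(v+w)-G_q(v)]\,\pi((w,\delta])\,\d w\\
&=qG_q(v)-f(v).
\end{align*}
For a bounded stopping time $\tau$, It\^o's formula gives
\begin{equation}\label{ito}
\E F_q(Y'_\tau)-F_q(y)=\E\int_0^\tau\big[(q+\gamma_r)G_q(Y'_r)-f(Y'_r)\big]\,\d r.
\end{equation}
Taking $q=1$ yields
\begin{equation}\label{kry}
\E\int_0^\infty f(Y'_r)\,\d r\le\|f\|_1.
\end{equation}
This extends to all Borel $f\ge0$. So $Y$ spends no time in $\Lambda$ before its first
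jump larger than $\delta$. Restarting at each such jump proves (i).

(ii) Suppose first that $m=\infty$, and take $Y=Z$ and $y=x$. For $q\ge q_0$,
\eqref{ito} gives
\[
\E F_q(Y'_\tau)\ge F_q(x)-\E\int_0^\tau f(Y'_r)\,\d r.
\]
By \eqref{kry}, this extends to all $0\le f\in L^1$. Take
$f=\I_{\Gamma\cap(-\infty,x]}$ and $\tau=1\wedge\inf\{s:\int_0^sf(Y'_r)\,\d r>0\}$, so
that the last term vanishes. As $q\to\infty$, $qF_q$ converges boundedly to
$\Phi(v)=\int_{-\infty}^vf$. Hence $\E\Phi(Y'_\tau)\ge\Phi(x)$. But $\Phi(x)=\max\Phi$,
and $\Phi(v)<\Phi(x)$ for $v<x$. So $Y'_\tau\ge x$ a.s. Since $\E Y'_\tau\le x-\E\tau$,
we get $\tau=0$. As $Z=Y'$ up to a positive time, the claim follows.

Now let $m<\infty$. Let $\Gamma_\varepsilon$ be the part of $\Gamma$ downstream of $x$
and within distance $\varepsilon$ of $x$. By Lemma \ref{hit} and Fubini's theorem,
$\E|\Gamma_\varepsilon\cap Z([0,s])|/|\Gamma_\varepsilon|\to1$ as $\varepsilon\to0$.
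Thus $|\Gamma\cap Z([0,s])|>0$ a.s. The path $Z$ is a Lipschitz function plus an
increasing pure-jump function, so it maps null sets to sets of measure zero. Therefore
$\{r\le s:Z_r\in\Gamma\}$ is not null.
\end{proof}

\subsection{Displacing one jump}

The next proposition is the main step. Just after a suitable jump, the pair
(position, time) has an almost absolutely continuous law.

\begin{proposition}\label{disp}
Let $x\in J\Subset(0,\infty)$ with $J\subset D$. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(a)] $m<\infty$ and $g=b$;
\item[\rm(b)] $m=\infty$, $R_2$ is constant on $J$, and $g=R_0$;
\item[\rm(c)] $J$ is semi-flat, {\rm(ACP)} holds, and $g=R_2$;
\item[\rm(d)] $m=\infty$ and $g=R_2$.
\end{enumerate}
Let $\sigma$ be a stopping time of $X$ such that $\sigma<S_J$ and
$g(X_\sigma)\ne g(X_{\sigma-})$ on $\{\sigma<\infty\}$. Put $\sigma_k=\sigma+U/k$. Then
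the mass of the singular part of the measure
$\P_x((X_{\sigma_k},\sigma_k)\in\cdot\,,\ \sigma<\infty)$ on $\R^2$ tends to zero as
$k\to\infty$.
\end{proposition}

\begin{proof}
Extend $g$ from $\bar J$ by constants, and put $V=(\beta,\rho)$.

\textbf{Step 1.} Fix $\eta>0$, and take $y\in\R$ and $z>0$ with $|g(y+z)-g(y)|>\eta$.
Let $W^u=(Z^u,T^u)$ solve \eqref{ZT} with initial value $y$ and with $\xi$ replaced by
$\xi+z\I_{[u,\infty)}$. For $\delta\in(0,1)$, put
\begin{equation}\label{zeta}
\zeta=\delta\wedge\inf\{s:|\xi_s|>\delta\},\qquad \Delta=\{(u,s):0\le u\le s<\zeta\}.
\end{equation}
We claim that there is $\delta$, depending on $\eta$ but not on $(y,z)$, such that
\begin{equation}\label{claim}
\E\iint_\Delta\I_\Lambda(W^u_s)\,\d u\,\d s=0\qquad\text{for every null set }\Lambda\subset\R^2.
\end{equation}

The constants in $O(\delta)$ below depend only on $V$. For $r<\zeta$ we have
$Z^u_r=y+z\I_{\{r\ge u\}}+O(\delta)$. Let $u<u'\le s<\zeta$. The paths $W^u$ and
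$W^{u'}$ agree before $u$. On $[u,u')$ we have
$V(Z^{u'}_r)-V(Z^u_r)=V(y)-V(y+z)+O(\delta)$. From $u'$ on, the two driving paths agree.
Gronwall's inequality therefore gives
\begin{equation}\label{diff}
W^{u'}_s-W^u_s=(u'-u)\big(V(y)-V(y+z)+O(\delta)\big).
\end{equation}
In particular, $(u,s)\mapsto W^u_s-(\xi_s,0)$ is Lipschitz on $\Delta$, with a
deterministic constant.

In case (a), the pure-jump path $\xi$ has derivative zero a.e. So $(u,s)\mapsto W^u_s$
is differentiable a.e.\ on $\Delta$, with Jacobian
\[
\det\big(V(y)-V(y+z),\,V(y+z)\big)+O(\delta)
=\rho(y)\rho(y+z)\big(g(y)-g(y+z)\big)+O(\delta).
\]
For small $\delta$ this is nonzero. The set where a map is differentiable is a countable
union of sets on which it is Lipschitz. The area formula on each of them shows that the
preimage of $\Lambda$ has measure zero; see \cite[3.1.8 and 3.2.5]{F}.

In case (b), $T^u_s=\rho s$ with $\rho$ constant. By \eqref{diff}, $u\mapsto Z^u_s$ is
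bi-Lipschitz for small $\delta$. Fubini's theorem gives \eqref{claim}.

In cases (c) and (d), \eqref{diff} shows that for small $\delta$ the map
$u\mapsto T^u_s$ increases with slope at least some $c=c(\eta)>0$. Let $u(s,t)$ be the
point of $[0,s]$ that minimizes $|T^u_s-t|$. The substitution $t=T^u_s$ gives
\begin{equation}\label{subst}
\iint_\Delta\I_\Lambda(W^u_s)\,\d u\,\d s\le\frac1c\int_\R\d t\int_0^\zeta
\I_{\{T^0_s\le t\le T^s_s\}}\I_{\Lambda_t}\big(Z_s^{u(s,t)}\big)\,\d s,
\end{equation}
where $\Lambda_t=\{v:(v,t)\in\Lambda\}$ is null for a.e.\ $t$. Fix such a $t$. We show
that the inner integral vanishes a.s.

In case (c) we have $\beta=b\rho$ with $b$ constant. So
$Z^{u(s,t)}_s=y+z+\xi_s+bt$ when $T^0_s\le t\le T^s_s$, and (ACP) applies.

In case (d), extend $u\mapsto T^u_s$ from $[0,s]$ to $\R$ with slope one. The extension
is Lipschitz in $s$ and has slope at least $c\wedge1$ in $u$. So the point where it
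equals $t$ is Lipschitz in $s$. The same is true of $u(s,t)$, which is the projection of
that point onto $[0,s]$. Moreover, $u(s,t)$ is determined by $(\xi_r)_{r\le s}$. Thus
\[
A_s=Z_s^{u(s,t)}-y-z-\xi_s,\qquad s<\zeta,
\]
continued by the constant $A_{\zeta-}$, is adapted and Lipschitz with a deterministic
constant. Lemma \ref{occ}(i) applies. This proves \eqref{claim}.

\textbf{Step 2.} Fix a null set $\Lambda\subset\R^2$. We show that a.s.\ every jump time
of $g(Z)$ is followed by a time interval on which $(Z_s,T_s)\notin\Lambda$ for a.e.\ $s$.

Fix rationals $q,\eta>0$, and let $\delta$ be as in Step 1. For a jump of
$\xi_{q+\cdot}-\xi_q$ with time $u$ and size $z$, let $\zeta_u$ be the time $\zeta$ of
\eqref{zeta} computed from this path with that jump deleted. Consider
\[
\Sigma_{q,\eta}=\sum_{(u,z)}\I_{\{|g(Z_q+z)-g(Z_q)|>\eta\}}
\int_0^\infty\I_{\{u\le s<\zeta_u\}}\I_\Lambda(Z_{q+s},T_{q+s})\,\d s.
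\]
Condition on the past up to $q$ and apply the Mecke formula \cite[Theorem 4.1]{LP}. It
replaces the sum by an integral against $\d u\,\pi(\d z)$, with the jump $(u,z)$ added to
the path. By \eqref{claim}, with $y=Z_q$ and the null set $\Lambda-(0,T_q)$, we get
$\E\Sigma_{q,\eta}=0$. So a.s.\ all these sums vanish.

Let $s_0$ be a jump time of $g(Z)$. Take $\eta$ smaller than the absolute size of that
jump, and take $q<s_0$ close to $s_0$. As the paths are c\`adl\`ag, the jump at $u=s_0-q$
is counted in $\Sigma_{q,\eta}$, and $\zeta_u>u$. This proves the assertion.

\textbf{Step 3.} Choose one null set $\Lambda$ that carries the singular parts for all
$k$. By Step 2 and (P3), on $\{\sigma<\infty\}$ we have $(X_t,t)\notin\Lambda$ for
a.e.\ $t$ in a right neighbourhood of $\sigma$. Hence
$\P_x((X_{\sigma_k},\sigma_k)\in\Lambda,\ \sigma<\infty)\to0$.
\end{proof}

\subsection{Proofs of the criteria}

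Call an interval $J\Subset(0,\infty)$ with $J\subset D$ \emph{simple} in either of two
cases:
\begin{itemize}
\item $J\subset K$;
\item $b$ has no zero in $\bar J$, and each of $R_2$ and $\hat b$ is either constant on
$J$ or constant on no subinterval of $J$.
\end{itemize}

\begin{proposition}\label{simple}
If $\pi$ is infinite and {\rm(SF)} holds, then every point of a simple interval $J$ is
regular.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that for every $x\in J$ the map $t\mapsto P_t(x,\cdot)$ is
continuous in total variation on $(0,\infty)$.

It suffices to find, for each $\eta>0$, a stopping time $\varsigma$ such that the law of
$(X_\varsigma,\varsigma)$ dominates a measure $p(y,s)\,\d y\,\d s$ of mass at least
$1-\eta$ carried by $\{s\le\eta\}$. Indeed, for $t>\eta$ the measure $P_t(x,\cdot)$ then
dominates $\iint p(y,t-r)P_r(y,\cdot)\,\d y\,\d r$. So for $t,t'>\eta$,
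\[
\tv{P_t(x,\cdot)-P_{t'}(x,\cdot)}\le\eta+\iint|p(y,t-r)-p(y,t'-r)|\,\d y\,\d r,
\]
and the integral tends to zero as $t'\to t$.

Suppose that $J$ is flat, or that $J\subset K$ and $R_2$ is constant on a right
neighbourhood of $x$. Then a flat interval exists, so (ACT) holds. Up to a positive
random time, $X_t=x+\hat b(x)t+\xi_{R_2(x)t}$. Hence $\varsigma=U/k$ works for large $k$.

In the remaining cases we choose $g$ as in Proposition \ref{disp} so that $g(Z)$ a.s.\
jumps at arbitrarily small times. This is enough. Let $\sigma$ be the first time before
$S_J$ at which $X$ makes a jump larger than $1/n$ that changes $g$, and take
$\varsigma=\sigma+U/k$ with $n$ and then $k$ large. Recall that (ACP) holds if $J$ is
semi-flat. There are three cases.
\begin{itemize}
\item $R_2$ is strictly increasing on $J$, and either $m=\infty$ or $J$ is semi-flat.
Take $g=R_2$. Every jump inside $J$ changes $g$, and $\pi$ is infinite.
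\item $J\subset K$ and $R_2(y)>R_2(x)$ for all $y>x$. Take $g=R_2$. Here $Z=x+\xi$. Since
$g$ is Lipschitz and non-decreasing, the measure $\d g(Z_s)$ is dominated by a multiple of
$\d\xi_s$, and so is purely atomic. It charges every $(0,s]$ because $\xi_s>0$.
\item $\hat b$ is constant on no subinterval, and either $m<\infty$ or $R_2$ is constant
on $J$. Take $g=\hat b$. Let $\Gamma$ be the set of points of $J$ where $g'$ exists and is
nonzero. As $g$ is Lipschitz, $\Gamma$ has positive measure in every subinterval. Let
$s_0=1\wedge\inf\{s:g(Z_s)\ne g(Z_{s-})\}$. The compensation formula gives
\[
\E\int_0^{s_0}\pi\big(\{z:g(Z_s+z)\ne g(Z_s)\}\big)\,\d s\le1.
\]
The integrand is infinite when $Z_s\in\Gamma$. So $s_0=0$ by Lemma \ref{occ}(ii).
\end{itemize}

\textbf{Step 2.} Fix $x\in J$, and let $X$ and $X'$ start at $x$ and $y$. For $r>0$ we
construct stopping times $\varsigma,\varsigma'\le r$ of these processes, and a coupling of
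the vectors $(X_\varsigma,\varsigma)$ and $(X'_{\varsigma'},\varsigma')$, such that
\begin{equation}\label{shift}
\lim_{r\to0}\limsup_{y\to x}\P(X_\varsigma\ne X'_{\varsigma'})=0.
\end{equation}

If $b$ has no zero in $\bar J$, one of $x,y$ is downstream of the other. Stop the
downstream process at time zero. Stop the other when it hits that point, or at time $r$ if
this comes first. Then \eqref{shift} follows from Lemma \ref{hit} and (P1).

If $J\subset K$, stop each process at its own time $T_{cU}\wedge S_J$, where
$c=r/\sup\rho$. Unless it leaves $J$ by time $r$, its position is then its starting point
plus $\xi_{cU}$. This variable has a density by (ACP). A maximal coupling of the positions,
together with (P1), gives \eqref{shift}.

Let $r<\varepsilon<t/2$. Put
\[
\omega_r(a)=\sup_{|h|\le r}\tv{P_{t-\varepsilon+h}(a,\cdot)-P_{t-\varepsilon}(a,\cdot)}
\quad(a\in J),\qquad\omega_r(a)=1\quad(a\notin J).
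\]
For $s,s'\le r$, the semigroup property gives
$\tv{P_{t-s}(a,\cdot)-P_{t-s'}(a,\cdot)}\le P_{\varepsilon-s}\omega_r(a)$. By the strong
Markov property, $\E P_{\varepsilon-\varsigma}\omega_r(X_\varsigma)=P_\varepsilon\omega_r(x)$.
Hence
\[
\tv{P_t(x,\cdot)-P_t(y,\cdot)}\le\P(X_\varsigma\ne X'_{\varsigma'})+P_\varepsilon\omega_r(x).
\]
Let $y\to x$ and then $r\to0$. By \eqref{shift} and Step 1, the upper limit of the left
side is at most $P_\varepsilon(x,J^c)$. Finally let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sf}]
(a)$\Rightarrow$(b). Points outside $D$ are regular by (P2). Interior points of $K$ are
regular by Proposition \ref{simple}. Let $x\in D\setminus K$, and choose $J\ni x$ with
$J\Subset(0,\infty)$ such that $b$ has no zero in $\bar J$. Every subinterval of $J$
contains a point outside $D$ or a simple interval. So regular points are dense in $J$.

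By Blumenthal's law, either $S_D=0$ a.s.\ or $S_D>0$ a.s.\ under $\P_x$. In the first case
apply Lemma \ref{prop}(ii) to $(0,\infty)\setminus D$. In the second, take regular points
$a_n\to x$ downstream of $x$. By (P3) and Lemma \ref{hit}, $\tau_{a_n}\to0$ in probability,
and Lemma \ref{prop}(i) applies.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). We first record a standard observation. Suppose that $X$ is strong
Feller on $J\Subset(0,\infty)$, and put $P^J_tf(y)=\E_y[f(X_t);\,t<S_J]$. For $s<t$,
\[
|P^J_tf(y)-P_sP^J_{t-s}f(y)|\le\|f\|_\infty\P_y(S_J\le s).
\]
By (P1), $P^J_tf$ is continuous on $J$. By dominated convergence,
\begin{equation}\label{kill}
y\mapsto\E_y\int_0^{1\wedge S_J}\varphi(X_t,t)\,\d t\quad
\text{is continuous on $J$ for bounded Borel }\varphi.
\end{equation}

Flat and semi-flat intervals do not meet $\partial K$, and we may shrink them to be
relatively compact. Let $J$ be such an interval, let $x\in J$, and let $\Lambda\subset\R$
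be null.

If $J$ is flat, then $X_t=y+\hat bt+\xi_{R_2t}$ for $t<S_J$ under $\P_y$. By Fubini's
theorem $P^J_t\I_\Lambda(y)=0$ for a.e.\ $y\in J$, and hence for $y=x$. So the singular
part of the law of $\xi_{R_2t}$ has mass at most $\P_x(S_J\le t)$, which tends to zero with
$t$. This mass is non-increasing in $t$, by convolution. Therefore it vanishes, and (ACT)
holds.

If $J$ is semi-flat, then $X_{T_s}-bT_s=y+\xi_s$ for $T_s<S_J$. Take
$\varphi(v,t)=\I_\Lambda(v-bt-x)$. The function in \eqref{kill} vanishes for a.e.\ $y$, and
hence at $x$. Thus $\xi$ spends no time in $\Lambda$ before the time $\zeta$ of
\eqref{zeta}, for a small $\delta$ that does not depend on $\Lambda$. Restart $\xi$ at
$\zeta$, apply this to translates of $\Lambda$, and repeat. The successive durations are
i.i.d.\ and positive, so $\xi$ spends no time in $\Lambda$ at all. This is (ACP).

Suppose next that (b) holds, that $\partial K$ is countable, and that $x\in\partial K$. On
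$\{S_K=0\}$ the process visits $(0,\infty)\setminus K$ at arbitrarily small times. On
$\{S_K>0\}$ it is initially a time change of $x+\xi$. Since $\pi$ is infinite, $\xi_s$ has
no atoms \cite[Theorem 27.4]{S}, so $x+\xi$ spends no time in $\partial K$. In both cases
$X$ visits $(0,\infty)\setminus\partial K$ at arbitrarily small times. So $x$ is regular by
Lemma \ref{prop}(ii). The last assertion of the theorem is Lemma \ref{prop}(iii).
\end{proof}

\begin{example}\label{cantor}
The set $\partial K$ cannot be omitted from Theorem \ref{sf}. Let
\[
\pi=\sum_{n\ge1}n^{-1}\delta_{4^{-n}},\qquad
C=\Big\{1+\sum_{n\ge1}e_n4^{-n}:e_n\in\{0,1\}\Big\}.
\]
Take $R_1=0$, $R_2(x)=x$ and $R_0(x)=mx+\operatorname{dist}(x,C)$. Then $K=C$ is compact and
null. There is no flat or semi-flat interval, so (SF) holds.

Take $J=(1/2,2)$ and $\varphi(v,t)=\I_C(v)$. By Gronwall's inequality, $Z_s$ is a
bi-Lipschitz function of its initial value. So the function in \eqref{kill} vanishes a.e.
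On the other hand, with probability $\prod_n\e^{-1/n}(1+1/n)>0$, no jump size of $\xi$
occurs twice before time one. On this event $Z_s=1+\xi_s\in C$ for $s\le1$ when $Z_0=1$. So
the function is positive at $1$, and $X$ is not strong Feller.
\end{example}

\begin{proof}[Proof of Theorem \ref{sffin}]
Let $x\in J\Subset(0,\infty)$. The processes $X$ and $Y$ agree until $X$ jumps or leaves
$J$. The probability that this happens by time $s$ tends to zero with $s$, uniformly over
starting points near $x$.

Suppose that $x\in K$ cannot be hit by $Y$ from one side. For small $s$ we have
$P_s(x,\{x\})>2/3$, whereas $P_s(y,\{x\})<1/3$ for $y$ near $x$ on that side. So $X$ is not
strong Feller. If $J\subset D$, then inside $J$ the process $Y$ follows the injective flow
$\psi_s$ of $\dot y=b(y)$. The same argument applies with $\{\psi_s(x)\}$ in place of
$\{x\}$. This proves necessity.

Conversely, assume the two conditions. Points outside $D$ are regular by (P2). From
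$x\in D\setminus K$ the process leaves $D$ at once, since otherwise it would follow the flow
and sweep out an interval in $D$. So $x$ is regular by Lemma \ref{prop}(ii).

Let $x\in K$. In this paragraph, expectations refer to hitting times of $Y$. Put
$\phi(y)=\E_y\e^{-\tau_x}$, and on either side of $x$ choose $y_0$ with $\phi(y_0)>0$. For
$y$ between $y_0$ and $x$, we have $\phi(y_0)=\E_{y_0}[\e^{-\tau_y}]\,\phi(y)$. By
continuity of paths, the first factor tends to $\phi(y_0)$ as $y\to x$. Hence
$\phi(y)\to1$. So the hitting time of $x$ tends to zero in probability, for $Y$ and
therefore for $X$. Once at $x$, $X$ stays there for an exponential time of rate
$\kappa=R_2(x)\pi((0,\infty))$. For $s<t$ it follows that
\[
\limsup_{y\to x}\tv{P_t(y,\cdot)-P_t(x,\cdot)}
\le\limsup_{y\to x}\tv{P_s(y,\cdot)-P_s(x,\cdot)}\le1-\e^{-\kappa s}.
\]
Let $s\to0$.
\end{proof}

\section{Irreducibility}

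We use two further results of \cite{LZZ}.
\begin{description}
\item[(P4)] Under (H1), $\P_x(\tau_y^+<t)>0$ for all $0<x<y$ and $t>0$
\cite[Proposition 4.4]{LZZ}.
\item[(P5)] If $\P_x(\tau_y^+<t)>0$ and $\P_y(\tau_x^-<t)>0$ for all $0<x<y$ and $t>0$,
then $X$ is irreducible \cite[Proposition 4.1]{LZZ}.
\end{description}
It remains to decide when the process can move down arbitrarily fast.

\subsection{Downward reachability}

\begin{lemma}\label{down}
Let $0<p<q$, and suppose that $b<0$ on $D\cap[p,q]$. With the convention $1/\infty=0$,
\[
\P_q(\tau_p<t)>0\qquad\text{whenever}\qquad t>2\int_{D\cap[p,q]}\frac{\d x}{|b(x)|}.
\]
\end{lemma}

\begin{proof}
The continuous functions
\[
b_n=R_0-R_2\int_{(1/n,\infty)}z\,\pi(\d z)-nR_1
\]
decrease to $b$ on $D$ and to $-\infty$ on $(0,\infty)\setminus D$. By compactness and
dominated convergence, we can fix $n$ such that $b_n<0$ on $[p,q]$ and
$2\int_p^q\d x/|b_n(x)|<t$.

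Suppose that $b_n\le-c<0$ on $[v,v+2\ell]\subset(0,\infty)$. Start $X$ at $v+\ell$, and put
$h=2\ell/c$ and $\tau=h\wedge S_{(v,v+2\ell)}$. Define a probability measure
$\mathbf Q\ll\P_{v+\ell}$ in two steps. First condition $N$ to have no atom in
$(0,h]\times(1/n,\infty)\times(0,R_2(v+2\ell)]$. Then weight by the stochastic exponential
of $-n\int_0^{\cdot\wedge\tau}\sqrt{R_1(X_s)}\,\d B_s$, whose integrand is bounded. By
Girsanov's theorem, up to time $\tau$ the process $X_s-\int_0^sb_n(X_r)\,\d r$ is a
$\mathbf Q$-martingale. Hence
\[
\E_{\mathbf Q}[X_\tau-v+c\tau]\le\ell.
\]
The variable in brackets is nonnegative, and it is at least $2\ell$ unless $X_\tau=v$. So
$\mathbf Q(X_\tau=v)\ge1/2$, and therefore $\P_{v+\ell}(\tau_v\le2\ell/c)>0$.

Cut $[p,q]$ into pieces of length $\ell$, and apply this to each piece with the best $c$.
The allotted times add up to a quantity that tends to $2\int_p^q\d x/|b_n(x)|$ as
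$\ell\to0$. The strong Markov property completes the proof.
\end{proof}

\subsection{Obstructions}

\begin{lemma}\label{obs}
Suppose that $m<\infty$.
\begin{enumerate}
\item[\rm(i)] Let $a\in D$. If $b(a)\ge0$, then $X$ cannot leave $[a,\infty)$. If $\pi=0$
and $b(a)\le0$, then $X$ cannot leave $[0,a]$.
\item[\rm(ii)] If $0<p<q$ and $|D\cap[p,q]|>0$, then $P_t(q,[0,p])=0$ for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{sde} with drift $b$ and uncompensated jumps.

(i) Take the Yamada--Watanabe functions $\phi_n\in C^2(\R)$. They vanish on $(-\infty,0]$
and satisfy $\phi_n(r)\to r^+$, $0\le\phi_n'\le1$ and $0\le r\phi_n''(r)\le2/n$. On
$[a/2,a]$, both $-b(x)$ and $R_1(x)$ are at most $C(a-x)$. Jumps cannot increase
$\phi_n(a-X)$. So for $x\ge a$ and $\tau=\tau^-_{a/2}$, It\^o's formula gives
\[
\E_x\phi_n(a-X_{t\wedge\tau})\le C\int_0^t\E_x(a-X_{s\wedge\tau})^+\,\d s+Ct/n.
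\]
Let $n\to\infty$ and use Gronwall's inequality. For the second claim, use $\phi_n(X-a)$ and
$\tau^+_{2a}$ in the same way.

(ii) Put $A=D\cap[p,q]$. Choose smooth $g_n$ with $\I_A\le g_n\le1$ and $|g_n'|\le Cn$,
supported within distance $1/n$ of $A$. For large $n$ we have $R_1\le C/n$ on this support.
So $bg_n+\frac12R_1g_n'$ is bounded uniformly in $n$, and $R_1g_n^2\le C/n$. For the
non-decreasing function $\Phi_n(x)=\int_0^xg_n$, It\^o's formula gives under $\P_q$
\[
\Phi_n(X_t)\ge\Phi_n(q)-C't+M^n_t,\qquad \E_q(M^n_t)^2\le Ct/n.
\]
In the limit, $|A\cap[0,X_t]|\ge|A|-C't$ a.s. Hence $X_t>p$ for $t<|A|/C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
In each of the three cases, (H1) holds, $b<0$ on $D$, and the integral in Lemma \ref{down}
vanishes. So (P4), Lemma \ref{down} and (P5) give irreducibility.

Conversely, let $X$ be irreducible, with $m<\infty$ and $D\neq\emptyset$. Lemma
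\ref{obs}(i) gives $b<0$ on $D$, and then $\pi\ne0$. Lemma \ref{obs}(ii) gives $|D|=0$.
\end{proof}

\section{Applications}

\subsection{A minorization}

Since $X$ hits points on its way down, a single state can serve as a regeneration point. We
show that one of its return times has an absolutely continuous component. The usual
argument for spread-out renewal processes then applies.

\begin{proposition}\label{minor}
Assume {\rm(H1)} and {\rm(H2)}. There is $a>0$ such that, for every $\varepsilon>0$ and all
sufficiently large $t$, some $c=c(\varepsilon,t)>0$ satisfies
\[
P_t(x,\cdot)\ge c\,\nu_a\quad\text{for all }x\ge\varepsilon,\qquad\text{where }
\nu_a=\int_0^1P_r(a,\cdot)\,\d r.
\]
If $R_0(0)>0$, one may take $\varepsilon=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Put $x_*=\sup(\{0\}\cup\{x\in D:b(x)\ge0\})$. By Lemma \ref{obs}(i) and
(H2), $x_*\le l$. We claim that for every $a>x_*$ there is $t_1$ with
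\begin{equation}\label{hita}
\inf_{x\ge\varepsilon}\P_x(\tau_a\le t_1)>0.
\end{equation}
Indeed, the process can first enter $[a,\infty)$ by (P4), then enter $[a,l\vee a]$ by (H2),
and then descend to $a$ by Lemma \ref{down}. By the comparison in Lemma \ref{comp}, the
probabilities are bounded below uniformly in the starting point. If $R_0(0)>0$, the zero
path does not solve \eqref{sde}. So $P_s(0,(0,\infty))>0$ for some $s$, and $\varepsilon=0$
is allowed.

\textbf{Step 2.} We find $a>x_*$ and a stopping time $\varsigma$ such that the $\P_a$-law of
$(X_\varsigma,\varsigma)$ dominates a nonzero measure of the form
$p(y,s)\,\lambda(\d y)\,\d s$ on $(0,\infty)^2$.

Suppose first that $R_1(a)>0$ for some $a>x_*$. Choose $h>0$ such that the restriction
$\lambda$ of $P_h(a,\cdot)$ to $(0,\infty)$ is nonzero. By (P2),
\[
\tv{P_{h+s}(a,\cdot)-P_h(a,\cdot)}\le\int P_s(a,\d y)\,\tv{P_h(y,\cdot)-P_h(a,\cdot)}\to0
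\qquad(s\downarrow0).
\]
So $P_{h+s}(a,\cdot)$ is not singular with respect to $\lambda$ for small $s$. By Fubini's
theorem, $\varsigma=h+U$ works.

Otherwise $(x_*,\infty)\subset D$, and $\pi\ne0$ by (H1). Take $z_0>0$ in the support of
$\pi$. If $m=\infty$, put $g=R_2$; then $x_*=0$ and $g(0)=0<g(z_0)$. If $m<\infty$, put
$g=b$; then $g(x_*)\ge0>g(x_*+z_0)$. In both cases continuity gives $a>x_*$ with
$g(a)\ne g(a+z_0)$. Choose $0<\kappa<z_0\wedge(a-x_*)$ so that $g(y)\ne g(y+z)$ whenever
$|y-a|\le\kappa$ and $|z-z_0|\le\kappa$.

Let $\sigma$ be the first time in $(0,S_{(a-\kappa,a+\kappa)}]$ at which $X$ makes a jump of
size within $\kappa$ of $z_0$, with $\sigma=\infty$ if there is none. By the compensation
formula, $\P_a(\sigma<\infty)>0$. Apply Proposition \ref{disp}, case (a) or (d), with an
interval $J\Subset(x_*,\infty)$ containing $[a-\kappa,a+z_0+2\kappa]$. It shows that
$\varsigma=\sigma+U/k$ works for large $k$, with $\lambda$ equal to Lebesgue measure.

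\textbf{Step 3.} By Step 1, $a$ can be hit from every $y>0$. So by Step 2 the law of the
first visit to $a$ after $\varsigma$ dominates a nonzero measure $\chi$ on $(0,\infty)$ with
a bounded density. The strong Markov property gives
\[
P_t(a,\cdot)\ge\int_0^t\chi^{*k}(\d s)\,P_{t-s}(a,\cdot),\qquad k\ge1.
\]
The density of $\chi*\chi$ is continuous, and positive on some interval $(s_1,s_2)$. So the
density of $\chi^{*2n}$ is continuous and positive on $(ns_1,ns_2)$. For large $t$, one of
these intervals contains $[t-t_1-1,t]$. Then there is $c'>0$ with
$P_{t-u}(a,\cdot)\ge c'\nu_a$ for all $u\le t_1$. Combine this with \eqref{hita}.
\end{proof}

\subsection{Quasi-stationary distribution}

We apply a criterion of Champagnat and Villemonais
\cite[Theorem 2.1, Lemmas 3.1 and 3.2]{CV} to the chain $(X_n)_{n\ge0}$. It takes the
following form. Let $L\subset(0,\infty)$ be a Borel set, let $H_L$ be the first integer
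$n\ge0$ with $X_n\in L$, and let $0<\theta_1<\theta_2$. Suppose that
\begin{enumerate}
\item[(1)] for some $n\ge1$, the measures $P_n(x,\cdot)$, $x\in L$, dominate a common nonzero
measure on $L$;
\item[(2)] $\inf_{x\in L}\theta_2^{-n}P_n(x,L)\to\infty$;
\item[(3)] $\sup_{x>0}\E_x\theta_1^{-(H_L\wedge\tau_0)}<\infty$;
\item[(4)] $\sup_n\sup_{x,y\in L}\P_x(\tau_0>n)/\P_y(\tau_0>n)<\infty$.
\end{enumerate}
Then the chain has a QSD $\mu$, and there are $C<\infty$ and $\alpha<1$ such that
\begin{equation}\label{cv}
\tv{\P_\nu(X_n\in\cdot\mid\tau_0>n)-\mu}\le C\alpha^n/\nu(L)\qquad\text{whenever }\nu(L)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{qsd}]
Take $a$ from Proposition \ref{minor}, and put $L_0=[a/2,2a]$. Since $\nu_a(L_0)>0$, there
are $n_0\ge1$ and $\theta\in(0,1)$ with $P_{n_0}(x,L_0)\ge\theta^{n_0}$ on $L_0$. Put
$\theta_2=\theta/2$ and $\theta_1=\theta/4$.

Let $L=[\varepsilon,M]\supset L_0$. Proposition \ref{minor} gives (1). Together with the
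Markov property, it also gives $\inf_{x\in L}P_n(x,L)\ge c_L\theta^n$ for large $n$, and
hence (2). By comparison, $\P_x(\tau_0>n)$ is non-decreasing in $x$, and
\[
\P_\varepsilon(\tau_0>n)\ge\P_\varepsilon(\tau_M^+<\infty)\,\P_M(\tau_0>n).
\]
With (P4), this gives (4).

We now choose $L$ so that (3) holds. The function $\phi(x)=\E_x\e^{-\tau_0}$ is
non-increasing and positive. By (H2), $\phi(\infty)>0$. As $X$ has no negative jumps,
\[
\E_x\e^{-\tau_y}=\phi(x)/\phi(y),\qquad 0<y<x.
\]
By quasi-left-continuity, $\tau_y\uparrow\tau_0$ as $y\downarrow0$. So $\phi(0+)=1$, and
$\P_\varepsilon(\tau_0>1)\to0$ as $\varepsilon\to0$. Also $\phi(\infty)/\phi(y)\to1$ as
$y\to\infty$, so $\sup_x\P_x(\tau_y^->1)\to0$; compare \cite{FLZ}. Considering the position
of $X_1$ and using comparison, we get for $y<M$
\[
\sup_{x>0}\P_x(H_L\wedge\tau_0>2)\le\P_\varepsilon(\tau_0>1)+\sup_x\P_x(\tau_y^->1)
+\P_y(\tau_M^+\le1).
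\]
Choose $\varepsilon$ small, $y$ large and then, by non-explosion, $M$ large, so that the right
side is less than $\theta_1^2$. Iteration gives (3).

By Proposition \ref{minor}, every initial law on $(0,\infty)$ charges $L$ at some integer
time. So \eqref{cv} gives convergence at rate $\alpha^n$ from every such law, and $\mu$ is the
only QSD of the chain. For $s>0$, the law $\P_\mu(X_s\in\cdot\mid\tau_0>s)$ is again a QSD of
the chain, and so equals $\mu$. Thus $\mu$ is the unique QSD of $X$. Finally, for $s\le1$ and
any law $\nu'$ on $(0,\infty)$,
\[
\tv{\P_{\nu'}(X_s\in\cdot\mid\tau_0>s)-\mu}\le2\tv{\nu'-\mu}/\P_\mu(\tau_0>1).
\]
This extends the estimate from integer times to all times.
\end{proof}

\subsection{Uniform exponential ergodicity}

\begin{proof}[Proof of Theorem \ref{erg}]
Under (H2), Proposition \ref{minor} with $\varepsilon=0$ is Doeblin's condition. So some $P_t$
is a strict contraction of the probability measures on $[0,\infty)$ in total variation. Its
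unique fixed point $\mu^*$ is invariant for the whole semigroup, because the $P_s$ commute
with $P_t$. The exponential bound follows.

Conversely, assume the bound, and choose $l>0$ with $\mu^*([0,l])>1/2$. For large $t$ we have
$\P_x(\tau_l^-\le t)\ge P_t(x,[0,l])\ge1/4$ for all $x$. This is (H2).
\end{proof}

\end{document}
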